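\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bA}{\bar{\mathcal{A}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bM}{\bar{\mathcal{M}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\tilde{\varepsilon}}
\newcommand{\he}{\hat{\varepsilon}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}

\title{Hard thermal loops at any multiplicity: double copy and closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We show that the integrand of the $n$-graviton hard thermal loop is a double
copy of the $n$-gluon forward current, for every $n$ and with all soft legs
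off shell. It follows either from replacing classical colour charges by vector
fields, or from squaring the colour-ordered currents with a diagonal kernel.
For transverse gravitons a version of the square is exact in $\hbar$ and gives
the complete thermal scalar loop. We also perform the remaining phase-space
integral. This gives every gluon and graviton hard thermal loop in closed form,
in terms of rational functions and one logarithmic function.

\tableofcontents

\section{Introduction}

The double copy builds gravitational amplitudes from gauge theory ones
\cite{KLT,BCJ}. Together with methods for taking classical limits
\cite{KMOC,YMobs}, it has become a tool in classical gravity.\footnote{For
point particles see e.g.\ Refs.~\cite{GR,Shen,HEFT,SP}.} It is primarily a
statement about on-shell quantities, and prescriptions for off-shell ones can
fail at higher orders \cite{PSSW}.

Hard thermal loops (HTLs) are off-shell quantities of direct physical interest.
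They are the leading terms of one-loop vertex functions at high temperature
$T$, of order $T^2$ for gluons \cite{BP,FT90} and $T^4$ for gravitons
\cite{Rebhan,BF93}. They can be computed from forward scattering
\cite{Barton,FT92} or from kinetic theory \cite{BI,KLLM,BFT95}. Generating
functionals are known in QCD \cite{TW} and in gravity \cite{FFT}. Both leave an
integral over the direction of the hard particle. That integral has been
evaluated at low multiplicity \cite{FT90,Rebhan}, and in applications it is
often traded for Feynman parameters \cite{ABB}.

De la Cruz proposed that HTL integrands are classical limits of off-shell
forward currents \cite{dlC}. He checked this for up to four photons, three
gluons and two gravitons, and suggested that a classical double copy should
relate QCD and gravity in this regime. The approach has since been extended to
bi-adjoint scalars and spin \cite{dlC2}, and recast on the worldline
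\cite{CdlC}, where an off-shell Kawai--Lewellen--Tye (KLT) relation for two
gravitons appears. Related worldline double copies cover the eikonal at
next-to-leading order \cite{SP}, Kerr--Schild backgrounds \cite{GS} and
on-shell amplitudes with special helicities \cite{DV}. We know of no double
copy for HTLs at general multiplicity.

Here we establish this double copy and carry out the thermal integral. Our
results hold for any number $n$ of soft legs.
\begin{enumerate}
\item Replacing colour charges by vector fields turns the classical $n$-gluon
current into the $n$-graviton HTL integrand, Eq.~\eqref{dc1}. One needs colour
structures which the order $T^2$ gluon HTL does not contain.
\item The graviton integrand is also the classical limit of a KLT-type square
of the complete colour-ordered currents, Eq.~\eqref{square}. For transverse
polarisations, and after removing closed index loops, the square is exact in
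$\hbar$, Eq.~\eqref{exact}.
\item The integrated $n$-gluon and $n$-graviton HTLs are given by the finite
formulas \eqref{gluonclosed} and \eqref{gravclosed}. No function beyond the
logarithm occurs at any multiplicity.
\end{enumerate}

Several ingredients are borrowed. Vector fields appear as a gauge or kinematic
algebra in Refs.~\cite{MN,MOC}, and Ref.~\cite{Kim} develops their relation to
frame fields in the double copy. Trading a charge for a momentum goes back to
Ref.~\cite{GR}, and adapting the graviton field to a double copy to
Ref.~\cite{BG}. Our angular reduction adapts standard one-loop methods
\cite{vNV,BCF,OPP}. Scalar angular integrals with many denominators are treated
in Refs.~\cite{HW,HSW}.

Section~\ref{sec:kin} matches forward currents to kinetic theory for all $n$.
Section~\ref{sec:qcd} describes the gauge theory currents and
Section~\ref{sec:grav} proves the double copy. The thermal integrals are done
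in Section~\ref{sec:temp}, and Section~\ref{sec:disc} discusses the scope of
the results.

\section{From kinetic theory to forward currents at any multiplicity}
\label{sec:kin}

We use signature $(+,-,-,-)$, keep $\hbar$, and absorb the couplings into the
polarisations. The soft legs have incoming momenta $\hbar p_i$. The wavenumbers
$p_i$ are generic apart from $\sum_ip_i=0$, and we assume neither $p_i^2=0$ nor
transversality. To select multilinear terms we use commuting parameters with
$\lambda_i^2=0$. For $I\subseteq\{1,\dots,n\}$ we write
$p_I=\sum_{i\in I}p_i$ and $\lambda_I=\prod_{i\in I}\lambda_i$. A monomial in
square brackets instructs us to extract its coefficient.

A classical particle has position $x$, canonical momentum $k$ and colour $c$,
with
\begin{align}
\{F,G\}=\partial_kF\cdot\partial_xG-\partial_xF\cdot\partial_kG
+f^{abc}c^c\frac{\partial F}{\partial c^a}\frac{\partial G}{\partial c^b}.
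\end{align}
The Wong equations and the geodesic equation are generated respectively by
\begin{align}
H=(k-A)^2-m^2,\qquad H=g^{\mu\nu}k_\mu k_\nu-m^2 .
\label{hams}
\end{align}
Here $A_\mu=\sum_i\lambda_i\ep_{i\mu}c_i\,\ee^{-\ii p_i\cdot x}$ with
$c_i\equiv c^{a_i}$, and $g^{\mu\nu}$ is a power series in a similar sum of
plane waves. In both cases we write
\begin{align}
H=D+V,\qquad D=k^2-m^2,\qquad V=U+\lambda_nX,
\end{align}
where $U$ and $X$ do not contain $\lambda_n$.

The response to the first $n-1$ waves is governed by the Vlasov equation
$\{D+U,F\}=0$. We start from $F_0=2\pi\Theta(k_0)\delta(k^2-m^2)N(k)$, where
$N$ is smooth and decays rapidly.\footnote{For $m=0$ we cut $N$ off near $k=0$
when integrating by parts. The cut-off can be removed in the final radial
integrals below.} Retarded functions correspond to real $\mathbf p_i$ and
$\operatorname{Im}p_i^0>0$ for $i<n$. Let $U(\tau)$ be $U$ evaluated at
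$x+2\tau k$, and let $\int_r$ denote the integral over
$0>\tau_1>\dots>\tau_r$. Since $\{D,F\}=2k\cdot\partial_xF$ and the free flow
preserves brackets, iteration gives
\begin{align}
F=\sum_{r\ge0}(-1)^r\int_r\{U(\tau_1),\dots\{U(\tau_r),F_0\}\dots\}.
\label{vlasov}
\end{align}
The function $X$ is the colour current or stress tensor of one particle,
contracted with the last wave. The HTL per degree of freedom is therefore
\cite{KLLM,BFT95}
\begin{align}
\Pi_n\equiv[\lambda_1\cdots\lambda_{n-1}]\int\frac{\dd^4k}{(2\pi)^4}\dd c\;XF
=\int\dd\Phi(k)\,\dd c\;N(k)\,\mathcal H_n ,
\label{Pi}
\end{align}
where $\dd\Phi=\dd^3\mathbf k/((2\pi)^32k_0)$ and $\dd c$ is the normalised
invariant colour measure. In the second step we moved all brackets from $F_0$
to $X$. Total $x$-derivatives vanish by momentum conservation, so
\begin{align}
\mathcal H_n=[\lambda_1\cdots\lambda_{n-1}]\sum_{r\ge0}\int_r
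\{U(\tau_r),\dots\{U(\tau_1),X\}\dots\}.
\label{nested}
\end{align}

In the quantum theory $k_\mu$ becomes $\hat k_\mu=\ii\hbar\partial_\mu$, with
eigenfunctions $\ket k$, and $c^a$ becomes $C^a$, with
$[C^a,C^b]=\ii\hbar f^{abc}C^c$. We allow any wave operator $H=D+V$ with
\begin{align}
V=\sum_{I\ne\emptyset}\lambda_I\,\ee^{-\ii p_I\cdot x}\,V_I(\hat k,C,\hbar),
\qquad V_I\ \text{a polynomial}.
\label{local}
\end{align}
For $k^2=m^2$ its forward current is defined by
\begin{align}
\cA_n[H]\,\ket k=[\lambda_1\cdots\lambda_n]\sum_{r\ge0}V(-D^{-1}V)^r\ket k .
\label{current}
\end{align}
This sums the trees obtained by cutting one-particle irreducible matter loops.
The denominators are $D_I=2\hbar k\cdot p_I+\hbar^2p_I^2$ for proper non-empty
subsets $I$. We need two properties of this current.

The first is invariance under redefinitions of the matter field. If $a-1$ and
$b-1$ have the form \eqref{local} at fixed $\hbar$, then
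\begin{align}
\cA_n[aHb]=\cA_n[H].
\label{equiv}
\end{align}
To see this, consider $H\psi=\lambda_1\cdots\lambda_n\,\cA\ket k$ with
$\psi=\ket k+\sum_{I\neq\emptyset}\lambda_I\psi_I\ket{k+\hbar p_I}$. For proper
$I$ the coefficient of $\lambda_I$ determines $\psi_I$. In the top coefficient
$\psi_{\{1,\dots,n\}}$ drops out, and the equation says $\cA=\cA_n[H]$. Now
$b^{-1}\psi$ has the same form as $\psi$. It solves the same equation for
$aHb$, because $a-1$ annihilates $\lambda_1\cdots\lambda_n$.

The second property is that the classical limit exists and equals the HTL
integrand of the Hamiltonian $H|_{\hbar=0}$,
\begin{align}
\bA_n\equiv\lim_{\hbar\to0}\cA_n=\mathcal H_n .
\label{limit}
\end{align}
In this limit colour factors are expanded in symmetrised products, which are
then replaced by products of the $c^a$. Eq.~\eqref{limit} is the proposal of
Ref.~\cite{dlC}, for which Ref.~\cite{CdlC} gives a worldline argument. We need
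it for the whole class \eqref{local}, so we derive it using Kubo's commutator
expansion \cite{Kubo}.

Define the operator $U(\tau)$ by multiplying each $V_I$ in $U$ by
$\exp[-\ii\tau(2\hat k\cdot p_I+\hbar p_I^2)]$. Then
$\ii\hbar\,\partial_\tau U(\tau)=[D,U(\tau)]$, and the finite sum
$\Omega=\sum_r(-\ii\hbar)^{-r}\int_rU(\tau_1)\cdots U(\tau_r)$ obeys
\begin{align}
[D,\Omega]=-U\Omega,\qquad[D,\Omega^{-1}]=\Omega^{-1}U .
\end{align}
On an on-shell initial state $\Omega$ therefore acts as $\sum_r(-D^{-1}U)^r$.
For an on-shell final state $\Omega^{-1}$ acts as $\sum_r(-UD^{-1})^r$.
Singling out the vertex of \eqref{current} that contains leg $n$, we obtain
$\cA_n\ket k=[\lambda_1\cdots\lambda_{n-1}]\,\Omega^{-1}X\Omega\ket k$. The
interaction-picture expansion of this operator is
\begin{align}
\Omega^{-1}X\Omega=\sum_{r\ge0}\int_r(\ii\hbar)^{-r}
[U(\tau_r),\dots[U(\tau_1),X]\dots].
\end{align}
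Each commutator is divisible by $\hbar$, by the colour algebra and by
$f(\hat k)\ee^{-\ii p\cdot x}=\ee^{-\ii p\cdot x}f(\hat k+\hbar p)$. The
integrand is thus entire in $\hbar$, and at $\hbar=0$ it is the integrand of
\eqref{nested}. In retarded kinematics it is bounded on a small circle
$|\hbar|=\hbar_0$ by a constant times $\exp(\delta\sum_j\tau_j)$, with
$\delta>0$. By the maximum principle the bound also holds inside the circle,
so we may take the limit under the integral. This proves \eqref{limit} in
retarded kinematics. It extends to generic kinematics because $\cA_n$ is
rational.

\section{QED and QCD}
\label{sec:qcd}

For $H=(\hat k-A)^2-m^2$ the current has the colour decomposition
\begin{align}
\cA_n=\sum_{\sigma\in S_n}A(\sigma)\,C_{\sigma_n}\cdots C_{\sigma_1}.
\end{align}
Within an ordering $\sigma$ we label legs by their position and set
\begin{align}
P_j=p_1+\dots+p_j,\qquad K_j=k+\tfrac{\hbar}{2}(P_{j-1}+P_j),\qquad
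D_j=2\hbar k\cdot P_j+\hbar^2P_j^2 ,
\end{align}
so that $P_0=P_n=0$. We call $(j,j+1)$ a link, and a set of disjoint links a
matching. The links of a matching $\mu$ mark the seagull vertices:
\begin{align}
A(\sigma)=\sum_\mu\ \prod_{j\ \text{unmatched}}(-2\ep_j\cdot K_j)
\prod_{(j,j+1)\in\mu}\ep_j\cdot\ep_{j+1}
\prod_{(j,j+1)\notin\mu}\frac{-1}{D_j}.
\label{ordered}
\end{align}

Consider first $n=2$, with $p_1=-p_2=p$. Expanding the two orderings in $\hbar$
gives
\begin{align}
\bA_2=2\ii\,\frac{\ep_1\cdot k\;\ep_2\cdot k}{k\cdot p}\,\{c_1,c_2\}
+2\,\he_1\cdot\he_2\;c_1c_2,\qquad
\he_i\equiv\ep_i-\frac{\ep_i\cdot k}{p_i\cdot k}\,p_i .
\label{A2}
\end{align}
The second term is the familiar self-energy integrand. The first disappears in
the colour average, but gravity will need it.

For general $n$, the Leibniz rule turns \eqref{nested} into a sum of products
of nested colour brackets, such as $\{c_1,\{c_2,c_3\}\}\,c_4$, in which every
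label occurs once. We keep $\bA_n$ in this form and use no identity special to
the gauge group. Let $\bA_n^{(r)}$ be the part with $r$ factors, which has
degree $r$ in $c$. Under a common rescaling of $k$ and $c$, a factor of $U$
adds two to the degree, while its bracket and its $\tau$ integral each subtract
one. Hence
\begin{align}
\bA_n=\sum_{r=1}^n\bA_n^{(r)},\qquad
\bA_n^{(r)}\ \text{has degree $2-r$ in $k$}.
\label{grading}
\end{align}
The QED current is $\bA_n^{(n)}$ with $c_i=1$. In QCD the $r=1$ part averages
to zero and the order $T^2$ HTL comes from $r=2$. The case $n=3$ is written out
in Appendix~\ref{app:three}.

For later use we recover the standard form of the gluon HTL \cite{TW,BI} in our
normalisation. Take $m=0$, $N=N(k_0)$ and $n\ge3$. Write $k=k_0v$ with
$v=(1,\hat{\mathbf v})$, and let $\langle\cdots\rangle$ be the average over the
unit vector $\hat{\mathbf v}$. We need the parts of $X$ and $F$ linear in $c$.
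For $F$, the innermost bracket in \eqref{vlasov} is then kinematic and all
others are colour brackets. Omitting plane waves, the coefficients of
$\lambda_I$ obey
\begin{align}
F_i=-\frac{\ep_i\cdot k}{p_i\cdot k}\,c_i\;p_i\cdot\partial_kF_0,\qquad
F_I=\frac{\ii}{p_I\cdot k}\sum_{j\in I}\ep_j\cdot k\,\{c_j,F_{I\setminus j}\}.
\end{align}
The term in $F_i$ with a derivative of $\delta(k^2)$ has no pole, and it
cancels in $F_{\{i,j\}}$ by antisymmetry of the bracket. Using
$\int k_0^2N'=-2\int k_0N$ in the other term, we find
\begin{align}
\Pi_n^{\rm QCD}=-\ii^{n-2}\chi\sum_{\sigma\in S_{n-1}}c(\sigma)\,P_1^0
\left\langle\frac{\prod_{i=1}^n\ep_i\cdot v}{\prod_{j=1}^{n-1}v\cdot P_j}
\right\rangle,\qquad \chi=\frac1{\pi^2}\int_0^\infty\dd k_0\,k_0N ,
\label{gluonHTL}
\end{align}
where $c(\sigma)=\int\dd c\;c_n\{c_{\sigma_{n-1}},\dots
\{c_{\sigma_2},c_{\sigma_1}\}\dots\}$.

\section{Gravity}
\label{sec:grav}

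We write $\bM_n$ for the integrand \eqref{nested} of the geodesic Hamiltonian.
The graviton field is
\begin{align}
e^{\mu\nu}(x)=\sum_i\lambda_i\,e_i^{\mu\nu}\,\ee^{-\ii p_i\cdot x},\qquad
e_i^{\mu\nu}=\ep_i^\mu\te_i^\nu ,
\end{align}
and general polarisation tensors follow by linearity. Off-shell vertices depend
on how the metric is parametrised by $e$, but one parametrisation determines
all others. Indeed, if $e$ is a power series in another field $h$, plane waves
in $h$ give $e=\sum_I\lambda_Ie_I\ee^{-\ii p_I\cdot x}$, and multilinearity
implies
\begin{align}
\bM_n^{(h)}=\sum_{\{I_1,\dots,I_r\}}\bM_r(e_{I_1},p_{I_1};\dots;e_{I_r},p_{I_r}),
\label{reparam}
\end{align}
summed over set partitions of $\{1,\dots,n\}$. The same holds at finite
$\hbar$.

If $g^{\mu\nu}$ is linear in $e$, the only classical vertex is evidently the
square of the cubic gauge theory vertex. However, the cubic graphs alone are
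not a gauge theory current. The relations below start from the complete
current, including the seagull vertices required by gauge invariance.

\subsection{From colour to kinematics}

Assign the vector $\te_i$ to $c_i$. If nested brackets on disjoint label sets
$I$ and $J$ have been assigned $\te_I$ and $\te_J$, assign to their bracket
\begin{align}
\te_{\{I,J\}}=\ii\left[(\te_J\cdot p_I)\,\te_I-(\te_I\cdot p_J)\,\te_J\right].
\label{bracket}
\end{align}
Let $\mathcal R$ replace each factor of a colour structure by the product of
its vector with $k$. For example,
$\mathcal R(\{c_1,c_2\}c_3)=(\te_{\{1,2\}}\cdot k)(\te_3\cdot k)$. We claim
that for every $n$, any mass and arbitrary polarisations,
\begin{align}
\boxed{\ \bM_n=\mathcal R\,\bA_n\quad\text{for}\quad
g^{\mu\nu}=\eta^{\alpha\beta}(\delta_\alpha^\mu-e_\alpha{}^\mu)
(\delta_\beta^\nu-e_\beta{}^\nu).\ }
\label{dc1}
\end{align}
Every metric near $\eta$ has this form, with $\delta-e$ an inverse vierbein.

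To prove \eqref{dc1}, recall that $\bA_n$ was obtained from \eqref{nested}
using only the general properties of a Poisson bracket. It therefore remains
valid when the $c_i$ are arbitrary functions on a second phase space. We choose
one with coordinates $(y,q)$ and $\{q_\mu,y^\nu\}=\delta_\mu^\nu$, and set
\begin{align}
c_i=\te_i\cdot q\;\ee^{-\ii p_i\cdot y}.
\end{align}
The brackets of these functions are given by \eqref{bracket}. In a colour
structure containing every label once, the exponentials cancel. Evaluating
\eqref{nested} with this choice and setting $q=k$ at the end thus gives
$\mathcal R\bA_n$.

On the other hand, $X$ and $U(\tau)$ now depend on $x$ and $y$ only through
$z=x+y$. On functions of $(z,k,q)$ the bracket is
\begin{align}
\{F,G\}=(\partial_k+\partial_q)F\cdot\partial_zG
-\partial_zF\cdot(\partial_k+\partial_q)G .
\end{align}
By the chain rule, restriction to $q=k$ takes it to the canonical bracket of
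$(z,k)$. The restriction also commutes with the free flow $z\to z+2\tau k$. We
may therefore set $q=k$ \emph{before} evaluating \eqref{nested}. The Wong
Hamiltonian then becomes $(k_\alpha-e_\alpha{}^\mu(z)k_\mu)^2-m^2$, which is
the geodesic Hamiltonian of \eqref{dc1}. This completes the proof.

As an example, apply $\mathcal R$ to \eqref{A2}. For symmetric $e_i$, in matrix
notation,
\begin{align}
\bM_2=2\left[\frac{p^2\,(ke_1k)(ke_2k)}{(k\cdot p)^2}
-2\,\frac{(ke_1k)(ke_2p)+(ke_1p)(ke_2k)}{k\cdot p}+ke_1e_2k\right].
\end{align}
Half of the simple pole comes from $\{c_1,c_2\}$. For
$g_{\mu\nu}=\eta_{\mu\nu}+\kappa h_{\mu\nu}$ we have
$e=\frac12\kappa h-\frac38\kappa^2h^2+\dots$. Using $\bM_1=-2\,kek$ in
\eqref{reparam} changes the prefactor to $\kappa^2/2$ and the last term to
$4\,kh_1h_2k$. This is the graviton self-energy integrand of
Ref.~\cite{dlC}.\footnote{The four simple-pole terms there should all have the
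same sign, as index symmetry requires.}

Under $\mathcal R$, all terms of \eqref{grading} acquire degree two in $k$ and
contribute at order $T^4$. For $n\geq3$, no rule that replaces colour
structures by polynomials in $k$, and is valid in every dimension, can work
with the gluon HTL integrand $\bA_n^{(2)}$ alone. To see this, take the
$p_i\cdot p_j$ with $i\ne j$ as independent invariants. Letting every bracket
in \eqref{nested} act on the plane wave of $X$ produces the term
\begin{align}
\bM_n\supset-2\prod_{i=1}^n(\ep_i\cdot k)(\te_i\cdot k)
\prod_{i<n}\frac{p_i\cdot p_n}{(k\cdot p_i)^2},
\end{align}
which has degree $2-2n$ in the variables $k\cdot p_i$. By \eqref{grading}, the
coefficient of $\prod_i\ep_i\cdot k$ in $\bA_n^{(2)}$ has degree $-n>2-2n$.
Multiplication by a polynomial cannot lower it.

\subsection{Squaring the currents}

There is also a double copy in which both factors are gauge theory currents.
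Let $\tilde A(\sigma)$ be \eqref{ordered} with $\ep_i\to\te_i$, and define
\begin{align}
\boxed{\ \cM_n=\sum_{\sigma\in S_n}A(\sigma)\,S(\sigma)\,\tilde A(\sigma),
\qquad S(\sigma)=-2^{-n}\prod_{j=1}^{n-1}D_j .\ }
\label{square}
\end{align}
We evaluate this on symmetric tensors $e_i$. We claim that $\cM_n$ has a finite
limit as $\hbar\to0$, for any mass and without transversality. The limit is
$\bM_n$ for the metric
\begin{align}
g^{\mu\nu}=\eta^{\mu\nu}+\frac{G^{\mu\nu}-\eta^{\mu\nu}}{w},\qquad
G=1-2e+\frac{2e^2}{1+e/2},\qquad w=1-\frac14\tr e^2 ,
\label{metric}
\end{align}
where matrix products are taken with $\eta$. Since
$g^{\mu\nu}=\eta^{\mu\nu}-2e^{\mu\nu}+\dots$, this is an invertible local
parametrisation.

The idea of the proof is that \eqref{square} is itself the current of a local
operator. Insert \eqref{ordered} for both factors, so that a term is labelled
by $\sigma$ and two matchings $\mu,\tilde\mu$. Write
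$S=(-\frac12)^n\prod_j(-D_j)$. Each leg then carries a factor $-\frac12$, and
each unmatched polarisation index is contracted with $-2K_j$. The link
$(j,j+1)$ carries $-1/D_j$, $1$ or $-D_j$, according as it belongs to neither,
one or both of the matchings.

Links of the first kind are ordinary propagators. They separate the legs into
blocks, within which the matchings can be chosen independently. A leg meets at
most one link of each matching, so there are only three kinds of block.
\begin{enumerate}
\item A single leg, with weight $-2\,K_je_jK_j$.
\item A chain of $r\ge2$ legs $j,\dots,l$, whose links alternate between $\mu$
and $\tilde\mu$. The first link can belong to either matching, and the two
choices agree for symmetric $e_i$. The total weight is
$8(-\frac12)^r\,K_le_l\cdots e_jK_j$.
\item Two legs joined in both matchings, with weight
$-\frac14D_j\tr(e_je_{j+1})$.
\end{enumerate}
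Summing over the orderings inside each block gives a polynomial vertex. Hence
$\cM_n=\cA_n[H_2]$ for an operator $H_2$ in the class \eqref{local}. At
$\hbar=0$ the first two kinds of block form the geometric series
$-2e+8\sum_{r\ge2}(-e/2)^r=G-1$, contracted with two momenta. The third kind is
the operator $-\frac14e^{\mu\nu}D\,e_{\mu\nu}$. Therefore
\begin{align}
H_2\big|_{\hbar=0}=kGk-m^2-\tfrac14\tr e^2\,(k^2-m^2)
=w\,(g^{\mu\nu}k_\mu k_\nu-m^2).
\end{align}
By \eqref{equiv}, $H_2$ and $w^{-1}H_2$ have the same current. Applying
\eqref{limit} to $w^{-1}H_2$ proves the claim.

The same decomposition takes us beyond the classical limit. Let $\cM_n'$ be
\eqref{square} without the terms that contain a closed index loop
$\tr(e_ie_j)$. This removes precisely the blocks of the third kind. Suppose
also that $p_{i\mu}e_i^{\mu\nu}=0$, with $p_i^2$ and $\tr e_i$ still arbitrary.
Then $K_j$ and $K_l$ can be replaced by the momenta entering and leaving the
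block, and we obtain the exact identity
\begin{align}
\boxed{\ \cM_n'=\cA_n\big[\,\hat k_\mu G^{\mu\nu}\hat k_\nu-m^2\,\big].\ }
\label{exact}
\end{align}
For $m=0$ this is the current of a minimally coupled scalar in the metric
defined by $\sqrt{-g}\,g^{\mu\nu}=G^{\mu\nu}$.\footnote{The derivation holds in
any dimension. A mass is included by using the massless identity in five
dimensions, with $k_5=m$, $p_{i5}=0$ and $e^{\mu5}=0$, and choosing $e^{55}$ so
that $G^{55}=-\sqrt{-g}$.} When no $p_I^0$ with $I$ proper vanishes, the thermal
part of the one-loop vertex is proportional to
$\int\dd\Phi\,N\,[\cM_n'(k)+\cM_n'(-k)]$ \cite{Barton,FT92,BF93}. The thermal
scalar loop with $n$ gravitons is thus a double copy at every temperature.

Transversality is only a choice of coordinates. Under $x\to x+\xi$, with
$\xi=\sum_I\lambda_I\xi_I\ee^{-\ii p_I\cdot x}$, the wave operator changes as
in \eqref{equiv}, so its current is unchanged. At order $\lambda_I$ the
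divergence of $e$ changes by a non-zero multiple of $p_I^2\xi_I$, plus terms
fixed at lower orders. We can therefore make $e_I$ transverse for every proper
$I$, while the top component has zero momentum and is transverse already.
Eq.~\eqref{reparam} then expresses any current through transverse ones.

Two truncations are useful. Keeping only $\tilde\mu=\emptyset$ replaces $G$ by
$(1-e)^2$ and $w$ by $1$. This is the quantum form of \eqref{dc1}, namely
$C_{\sigma_n}\cdots C_{\sigma_1}\to\prod_j\te_j\cdot K_j$. Keeping only
$\mu=\tilde\mu=\emptyset$ gives the linear parametrisation $G=1-2e$.

\section{Temperature dependence in closed form}
\label{sec:temp}

We now take $m=0$ and $N=N(k_0)$ in four dimensions, and write
$u=(1,\mathbf 0)$. Call a complex vector admissible if some complex multiple of
it has a future timelike real part. Such a vector has $v\cdot q\ne0$ on the
whole sphere. The condition is open, and in retarded kinematics it holds for
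$u$ and for every $p_I$ with $I$ proper. The only transcendental function we
need is
\begin{align}
L(a,b)\equiv\left\langle\frac1{v\cdot a\;v\cdot b}\right\rangle
=\int_0^1\frac{\dd x}{(xa+(1-x)b)^2}
=\frac1{2\sqrt\Delta}\log\frac{a\cdot b+\sqrt\Delta}{a\cdot b-\sqrt\Delta},
\label{L}
\end{align}
with $\Delta=(a\cdot b)^2-a^2b^2$. The parameter integral applies when
$\operatorname{Re}a$ and $\operatorname{Re}b$ are future timelike, and it fixes
the branch. Other admissible vectors are reached by homogeneity.
Differentiation produces no new function, since
\begin{align}
\frac{\partial L}{\partial(a\cdot b)}=\frac{1-a\cdot b\,L}{\Delta},\qquad
\frac{\partial L}{\partial a^2}=\frac{b^2L-a\cdot b/a^2}{2\Delta}.
\label{dL}
\end{align}

Let $q_0,\dots,q_r$ be generic admissible vectors, with $r\ge1$. Let
$\ell^\pm_{ab}$ span the two complex null directions orthogonal to $q_a$ and
$q_b$. In Appendix~\ref{app:ang} we prove
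\begin{align}
\left\langle\frac{v^{\mu_1}\cdots v^{\mu_{r-1}}}{\prod_{a=0}^rv\cdot q_a}
\right\rangle=\mathcal T^{\mu_1\dots\mu_{r-1}}\equiv
\frac12\sum_{0\le a<b\le r}L(q_a,q_b)\sum_{\ell=\ell_{ab}^\pm}
\frac{\ell^{\mu_1}\cdots\ell^{\mu_{r-1}}}{\prod_{c\ne a,b}\ell\cdot q_c},
\label{master}
\end{align}
and that the coefficient of each $L$ is rational. Numerators of higher degree
follow by differentiating in $q_0$ and then setting $q_0=u$, where
$v\cdot u=1$. If $\cN(v)$ is a homogeneous polynomial of degree $r-1+s$, with
symmetric coefficient tensor $\cN_{\mu_1\dots}$, then
$\langle\cN/\prod_{a=1}^rv\cdot q_a\rangle$ equals
\begin{align}
\cI[\cN;q_1,\dots,q_r]\equiv\frac{(-1)^s}{s!}\,
\cN_{\mu_1\dots\mu_{r-1}\nu_1\dots\nu_s}
\frac{\partial^s\,\mathcal T^{\mu_1\dots\mu_{r-1}}}
{\partial q_{0\nu_1}\cdots\partial q_{0\nu_s}}\bigg|_{q_0=u}.
\label{I}
\end{align}

Within one ordering the vectors $P_1,\dots,P_{n-1}$ are unconstrained, so
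\eqref{I} applies to \eqref{gluonHTL} with $s=2$. For all $n\ge3$,
\begin{align}
\boxed{\ \Pi_n^{\rm QCD}=-\ii^{n-2}\chi\sum_{\sigma\in S_{n-1}}c(\sigma)\,
P_1^0\;\cI\Big[\prod_{i=1}^n\ep_i\cdot v;\,P_1,\dots,P_{n-1}\Big].\ }
\label{gluonclosed}
\end{align}
Here $\chi=T^2/6$ for the Bose distribution and $T^2/12$ for the Fermi
distribution.

The graviton integrand has multiple poles, but the square \eqref{square} has
only simple ones. We therefore integrate before taking the classical limit. Put
$t=\hbar/(2k_0)$ and
\begin{align}
q_j(t)=P_j+tP_j^2\,u,\qquad\text{so that}\qquad D_j=4k_0^2\,t\;v\cdot q_j(t).
\end{align}
Then $S(\sigma)A(\sigma)=k_0^n\,\nu_\sigma$, where
\begin{align}
\nu_\sigma=\sum_\mu\prod_{j\ \text{unmatched}}
\ep_j\cdot\big(v+t\,(v\cdot u)(P_{j-1}+P_j)\big)
\prod_{(j,j+1)\in\mu}\big(-t\,(v\cdot u)(v\cdot q_j)\,\ep_j\cdot\ep_{j+1}\big).
\end{align}
The factors $v\cdot u=1$ make $\nu_\sigma$ homogeneous of degree $n$ in $v$.
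Eq.~\eqref{square} becomes
\begin{align}
\cM_n=-2^{2-n}k_0^2\,t^{1-n}\sum_{\sigma\in S_n}
\frac{\nu_\sigma\tilde\nu_\sigma}{\prod_{j=1}^{n-1}v\cdot q_j(t)} .
\label{Mt}
\end{align}
The sum is holomorphic near $t=0$, uniformly on the sphere, so its Taylor
expansion commutes with the average. We have shown that \eqref{Mt} is finite at
$t=0$ with value $\bM_n$. Inserting it in \eqref{Pi} gives, for all $n\ge2$,
\begin{align}
\boxed{\ \Pi_n^{\rm grav}=-2^{1-n}\rho\;[t^{n-1}]\sum_{\sigma\in S_n}
\cI\big[\nu_\sigma\tilde\nu_\sigma;\,q_1(t),\dots,q_{n-1}(t)\big]\ }
\label{gravclosed}
\end{align}
in the parametrisation \eqref{metric}. Here
$\rho=\int\dd k_0\,k_0^3N/(2\pi^2)$ is the energy density per degree of
freedom, equal to $\pi^2T^4/30$ for bosons.

No integral remains in \eqref{gluonclosed} or \eqref{gravclosed}. By
\eqref{dL}, both have the form
\begin{align}
\Pi_n=R+\sum_IR_I\,L(u,p_I)+\sum_{I\subsetneq J}R_{IJ}\,L(p_I,p_J),
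\end{align}
where $I,J$ are proper non-empty subsets and $R$, $R_I$, $R_{IJ}$ are rational
in the momenta. Thus the functions already present at three points suffice for
all $n$. The averages are holomorphic for admissible vectors, so degenerate
admissible configurations are obtained as limits. Keeping $t$ finite and
removing closed index loops, the same steps reduce the complete massless scalar
loop to a single radial integral over logarithms.

As a check, take $n=2$ and $e_1=e_2=uu$ in the linear parametrisation. The two
orderings sum to $f(t)-f(-t)$, with $f(t)=(1+tp^0)^4L(u,p+tp^2u)$. Since
$\partial L(u,p)/\partial p^0=-1/p^2$, we find
\begin{align}
\Pi_2^{\rm grav}=\rho\,\big(1-4p^0L(u,p)\big).
\end{align}
With $e=-\kappa h/2$, this is the $00,00$ component of Eq.~(16) of
Ref.~\cite{FFT}, including its normalisation.

\section{Discussion}
\label{sec:disc}

The double copy suggested in Ref.~\cite{dlC} holds at every multiplicity. It
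has to be performed before the colour average and before dropping terms that
are subleading in $T$. The reason is that each colour charge becomes a hard
momentum, which promotes those terms to leading order. The relations
\eqref{dc1}, \eqref{square} and \eqref{exact} hold at fixed $k$, so they also
apply to anisotropic distributions and at finite density. For an isotropic
massless plasma, the simple poles of the square allow the thermal integral to
be done in closed form.

Our results concern one-particle irreducible functions at one loop, with the
gauge field and the metric treated as external. They do not establish off-shell
colour-kinematics duality for the self-interactions of those fields. The
identity exact in $\hbar$ has been proved only for a scalar in the loop. At
leading order in $T$ other spins change only the counting of states
\cite{Rebhan,BF93}. Beyond that order the spin connection enters, and it is a
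natural next question whether a quark line reproduces it.

\appendix

\section{Angular integrals}
\label{app:ang}

We prove \eqref{master}. Let $d_a=v\cdot q_a$ for $a=0,\dots,r$, and let $\cN$
be homogeneous of degree $r-1$. If $r\ge3$, four of the $d_a$ span all linear
forms. Expanding one factor of each monomial of $\cN$ in these four cancels a
denominator and lowers $r$ by one. If $r=2$, the numerator is a combination of
$d_0,d_1,d_2$ and the Levi-Civita contraction $\epsilon(v,q_0,q_1,q_2)$. If
$r=1$ it is constant. Hence, for all complex $v$,
\begin{align}
\frac{\cN(v)}{d_0\cdots d_r}=\sum_{a<b}\frac{\alpha_{ab}}{d_ad_b}
+\sum_{a<b<c}\alpha_{abc}\,\frac{\epsilon(v,q_a,q_b,q_c)}{d_ad_bd_c},
\label{pf}
\end{align}
with coefficients independent of $v$ and rational in the $q_a$.

The second sum averages to zero. For $f$ homogeneous of degree $-2$ we have
$f(k)\,\dd^3\mathbf k/k_0=f(v)\,\dd\Omega\,\dd k_0/k_0$, and $\dd k_0/k_0$ is
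unchanged by rescaling along a ray. So $\langle f\rangle$ is invariant under
orthochronous Lorentz transformations. For independent real future timelike
$q_a,q_b,q_c$, the reflection in the hyperplane they span is orthochronous. It
fixes the three denominators and reverses the sign of the numerator, so the
average vanishes. The average is holomorphic on the convex tube where the three
real parts are future timelike, and therefore vanishes on that tube. By
homogeneity it vanishes for all admissible vectors.

It remains to find $\alpha_{ab}$. Multiply \eqref{pf} by $d_ad_b$ and set
$v=\ell^\pm_{ab}$. Only terms containing both $a$ and $b$ survive. The map
$v\mapsto\epsilon(v,q_a,q_b,\cdot\,)$ is an antisymmetric map of the plane
orthogonal to $q_a$ and $q_b$. The two null directions of that plane are thus
eigenvectors with opposite eigenvalues,
\begin{align}
\epsilon(\ell^\pm_{ab},q_a,q_b,q_c)=\pm\gamma_{ab}\;\ell^\pm_{ab}\cdot q_c .
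\end{align}
The three-denominator terms cancel between the two signs, which leaves
\begin{align}
\alpha_{ab}=\frac12\sum_{\ell=\ell^\pm_{ab}}
\frac{\cN(\ell)}{\prod_{c\ne a,b}\ell\cdot q_c}.
\end{align}
Averaging \eqref{pf} now gives \eqref{master}.

\section{3-point example}
\label{app:three}

Write $\omega_i=k\cdot p_i$ and $z_i=\ep_i\cdot k/\omega_i$. The classical
current with all its colour structures is
\begin{align}
\bA_3={}&-2z_1z_2z_3\big(\omega_2\{c_1,\{c_2,c_3\}\}
+\omega_1\{c_2,\{c_1,c_3\}\}\big)\nonumber\\
&+2\sum_{\rm cyclic}\beta_{12}\cdot\he_3\;\{c_1,c_2\}\,c_3
+2\,c_1c_2c_3\sum_{\rm cyclic}\he_1\cdot\he_2\,
\frac{\he_3\cdot p_3}{\omega_3},
\label{A3}\\
\beta_{12}={}&-\ii\left(z_1\ep_2-z_2\ep_1
+z_1z_2\,\frac{\omega_1p_1-\omega_2p_2}{\omega_1+\omega_2}\right).\nonumber
\end{align}
The first line is \eqref{nested} with colour brackets only. For the second we
use \eqref{equiv} with $a=b^{-1}=\exp(\Lambda/\ii\hbar)$, where $\Lambda$ is
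linear in $C$. This sends $A$ to
$A+\partial\Lambda+\{\Lambda,A\}+\frac12\{\Lambda,\partial\Lambda\}+\dots$,
with $\{\,,\}=[\,,]/\ii\hbar$. We choose $\Lambda_i=-\ii z_iC_i$, and fix
$\Lambda_{\{i,j\}}$ so that the second-order field is also orthogonal to $k$.
The new components are $\he_iC_i$ and $\beta_{ij}\{C_i,C_j\}$. The third-order
component is linear in $C$ and affects only the first line of \eqref{A3}.

In this gauge every other cubic vertex is of order $\hbar$, so two kinds of
graph survive. The seagull joining $\beta_{12}$ and $\he_3$ gives the middle
term. A seagull for legs $1,2$ and a cubic vertex for leg $3$ give
$\he_1\cdot\he_2\;\he_3\cdot p_3/\omega_3$ in each of their two orders. This is
the last term, which for $c_i=1$ is the three-photon current.

By \eqref{dc1}, the three-graviton integrand is $\mathcal R\bA_3$. Its terms
without any $\ep_i\cdot\ep_j$ form the integrand of the linear parametrisation.
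They reproduce the coefficients $\hat A,\hat B,\hat C,\hat D$ in
Eqs.~(3.6)--(3.9) of Ref.~\cite{BF93}, with a common factor $-2$. For instance,
eliminate $p_1$ from $\ep_1\cdot p_1$, and consider the term with
$\ep_1\cdot p_2$ in which all other polarisations are contracted with $k$. It
comes from the last term of \eqref{A3} and has coefficient
\begin{align}
-2\,\frac{\omega_1\,p_1\cdot p_3-\omega_2\,p_2\cdot p_3}
{\omega_1\omega_2\omega_3^2}.
\end{align}
The corresponding term with $\te_1\cdot p_2$ comes instead from the middle term
through \eqref{bracket}. It has the same coefficient, as the symmetry of the
metric requires.

\end{document}
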